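# $L^p$-Wasserstein contraction up to $p=\infty$ for stochastic differential equations driven by Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(P_t)_{t\ge0}$ be the semigroup of the equation $dX_t=dZ_t+b(X_t)\,dt$, where $b$ is continuous, one-sided Lipschitz and dissipative at large distances. Suppose that the Lévy process $Z$ has a rotationally invariant, possibly tempered, $\alpha$-stable component with $\alpha\in(0,2)$, or a non-degenerate Gaussian component. We prove that
$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}W_p(\mu_1,\mu_2),\qquad 1\le p\le\infty,$$
with $C$ and $\lambda>0$ independent of $p$. No smallness condition is imposed. This improves J. Wang's bound $C(p)e^{-\lambda t/p}(|x-y|^{1/p}\vee|x-y|)$ for stable noise. For Brownian noise it answers the Euclidean case of a question of F.-Y. Wang. For truncated stable noise we obtain the contraction for every finite $p$, at a rate independent of $p$.

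**Keywords:** coupling; exponential contractivity; Harnack inequality; $L^\infty$-Wasserstein distance; Lévy noise.

## 1. Introduction

We study the stochastic differential equation (SDE)
$$dX_t=dZ_t+b(X_t)\,dt, \tag{1.1}$$
in which $Z$ is a Lévy process on $\mathbb R^d$ with Gaussian covariance matrix $\Sigma$ and Lévy measure $\nu$. The drift $b$ is always assumed to be continuous and to satisfy
$$\langle b(x)-b(y),x-y\rangle\le\begin{cases}K_1|x-y|^2,&|x-y|\le L_0,\\-K_2|x-y|^\theta,&|x-y|>L_0,\end{cases} \tag{1.2}$$
for some $K_1,K_2,L_0>0$ and $\theta\ge2$. Equation (1.1) then has a unique strong solution, whose semigroup we call $(P_t)_{t\ge0}$.

For $p\in[1,\infty]$ and probability measures $\mu_1,\mu_2$ on $\mathbb R^d$, put
$$W_p(\mu_1,\mu_2)=\inf\big\{\|Y_1-Y_2\|_{L^p}:\ Y_1\sim\mu_1,\ Y_2\sim\mu_2\big\}\in[0,\infty].$$
We ask whether there are $C,\lambda>0$ such that
$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}W_p(\mu_1,\mu_2)\quad\text{for all }t\ge0\text{ and all }\mu_1,\mu_2. \tag{1.3}$$
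For a uniformly dissipative drift this follows from the synchronous coupling. Under (1.2), J. Wang proved the following.

**Theorem 1.1** ([17, Theorem 1.2]). *Let $\nu$ dominate the Lévy measure of the standard rotationally invariant $\alpha$-stable process. Suppose that $\alpha\in(1,2)$, or that $\alpha\in(0,1]$ and $K_1L_0^\alpha$ is below an explicit constant depending on $d$ and $\alpha$. Then there is $\lambda>0$ such that, for $1\le p<\infty$,*
$$W_p(\delta_xP_t,\delta_yP_t)\le C(p)e^{-\lambda t/p}\big(|x-y|^{1/p}\vee|x-y|\big). \tag{1.4}$$
*If $\theta>2$ and $t>1$, the right-hand side may be divided by $1+|x-y|$.*

For $p>1$ the bound (1.4) is not a contraction, because of the term $|x-y|^{1/p}$, and its rate vanishes as $p\to\infty$. Majka [8] and Luo and Wang [7] treated more general noises. In particular, [7] gives (1.3) with $p=1$ for stable and truncated stable noise of every index. We know of no earlier proof of (1.3) with $p>1$ for pure jump noise under (1.2).

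The same gap exists for Brownian noise. Eberle [3] proved (1.3) for $p=1$, and Luo and Wang [6] proved (1.4). F.-Y. Wang [15] obtained (1.3) uniformly in $p$ for ultracontractive semigroups. He stated as an open problem whether (1.2) with $\theta=2$ is enough [15, Section 1]. Monmarché [10] proved (1.3) for finite $p$ when the drift is contractive outside a compact set and the diffusivity is large. In the recent paper [11] he gives sharper criteria for the synchronous coupling, and shows that this coupling cannot contract uniformly in $p$ without uniform dissipativity. He also raises the possibility that $W_2$-contraction fails at low temperature.

We consider three conditions on the noise. In them $\kappa,c_0,\eta>0$, $\gamma\ge0$ and $\alpha\in(0,2)$ are arbitrary.

- **(G)** $\Sigma\ge2\kappa I$.
- **(S)** $\nu(dz)\ge c_0|z|^{-d-\alpha}e^{-\gamma|z|}\,dz$.
- **(S₀)** $\nu(dz)\ge c_0|z|^{-d-\alpha}\mathbf 1_{\{|z|\le\eta\}}\,dz$.

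Here is the main result.

**Theorem 1.2.** *Assume (1.2), and assume (G) or (S). There are $C,\lambda>0$ such that the following hold for all $p\in[1,\infty]$ and all probability measures $\mu_1,\mu_2$.*

*(i) For $t\ge0$,*
$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}\,W_p(\mu_1,\mu_2).$$

*(ii) If $\theta>2$, then for $t\ge1$,*
$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}\,\big(W_p(\mu_1,\mu_2)\wedge1\big).$$

*If (S₀) is assumed instead, then (i) and (ii) hold for every $p\in[1,\infty)$, with $C$ depending on $p$ and $\lambda$ independent of $p$.*

Apart from this dependence on $p$, the constants depend only on $d$, on the constants in (1.2) and on those in the noise condition. Under (G) they do not depend on $d$.

The noise of Theorem 1.1 satisfies (S). For it, Theorem 1.2 replaces $|x-y|^{1/p}\vee|x-y|$ by $|x-y|$, makes both constants independent of $p$, includes $p=\infty$, and needs no restriction when $\alpha\le1$. Case (G) solves the problem of [15] on $\mathbb R^d$. In particular, for a $C^2$ potential that is strongly convex outside a compact set, the overdamped Langevin diffusion satisfies (1.3) at every temperature. By Kuwada's duality [5], (i) with $p=\infty$ is equivalent to
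$$|\nabla P_tf|\le Ce^{-\lambda t}P_t|\nabla f|.$$
We do not know whether $p=\infty$ can be reached under (S₀) alone.

**Example 1.3.** Let $b(x)=\vartheta x-|x|^{\theta-2}x$ with $\vartheta\ge0$ and $\theta>2$. Let $Z$ be any positive multiple of a rotationally invariant $\alpha$-stable process, $\alpha\in(0,2]$. Then there is a unique invariant probability measure $\pi$, and for $t\ge1$,
$$W_\infty(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t}(|x-y|\wedge1),\qquad\sup_xW_\infty(\delta_xP_t,\pi)\le Ce^{-\lambda t}.$$

The next example shows that contraction in $W_\infty$ does not follow from contraction in $W_1$, and that the singularity at the origin in (S) cannot simply be dropped.

**Example 1.4.** Let $d=1$ and $b(x)=x-x^3$.

(a) If $Z$ is a driftless stable subordinator, then (1.3) holds for $p=1$, but $W_\infty(\delta_1P_t,\delta_{-1}P_t)\ge2$ for all $t$.

(b) If $Z$ is compound Poisson with $\nu(dz)=\frac m2e^{-|z|}dz$, then (1.3) fails for every $p\ge m\vee1$.

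Section 2 contains two coupling arguments. The first, for jump noise, contracts the oscillation of a function over balls of a fixed radius. The second is a two-point comparison principle for Gaussian noise. In Section 3 we pass between oscillations and gradients by means of a Harnack-type estimate, apply the comparison principle, and prove the theorem and the examples.

## 2. Couplings for SDEs with jumps and with Gaussian noise

### 2.1. Synchronous coupling and coupling of finitely many jumps

For a càdlàg path $w$ with $w_0=0$, let $\xi_t(x,w)$ solve $\xi_t=x+\int_0^tb(\xi_s)\,ds+w_t$. Carathéodory's theorem, applied to $\xi-w$, gives a local solution. By (1.2) it is unique and global. Thus $X_t^x=\xi_t(x,Z)$.

Set $K=K_2L_0^{\theta-2}$, and
$$\Theta(r)=K_1r\quad(r\le L_0),\qquad\Theta(r)=-Kr\quad(r>L_0).$$
Suppose that $w-w'$ is constant on $[s,t]$. Then $r_u=|\xi_u(x,w)-\xi_u(y,w')|$ is absolutely continuous on $[s,t]$, and $r'\le\Theta(r)$ almost everywhere. Hence
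$$r_t\le e^{K_1(t-s)}r_s,\qquad r_t\le L_0\vee e^{-K(t-s)}r_s. \tag{2.1}$$
If $\theta>2$, integrating $r'\le-K_2r^{\theta-1}$ above the level $L_0$ gives
$$|X_1^x-X_1^y|\le L_1:=L_0\vee(K_2(\theta-2))^{-1/(\theta-2)}. \tag{2.2}$$

Write $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$. By (2.1), $P_t$ preserves $C_b(\mathbb R^d)$ and the space $\mathrm{Lip}_b$ of bounded Lipschitz functions. By (2.1) and Fatou's lemma,
$$|\nabla P_tf|\le e^{K_1t}P_t|\nabla f|,\qquad f\in\mathrm{Lip}_b. \tag{2.3}$$

We shall often split the noise. Suppose that $j_s(z)\,dz\le\nu(dz)$ for every $s$, and that $\iint(1\wedge|z|)j_s(z)\,dz\,ds<\infty$. Marking the jumps of $Z$ independently, we may write $Z=Z'+N$. Here $N$ is the sum of the points of a Poisson measure with intensity $j_s(z)\,dz\,ds$, and $Z'$ is independent of $N$. The process $Z$ is still Lévy in the joint filtration, so $X$ is strong Markov in that filtration.

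Now assume (S₀). Then $\nu$ dominates $m$ times the uniform distribution on $B_\eta=\{|z|\le\eta\}$, for some $m>0$. Fix
$$n=\Big\lceil\frac{e^{K_1}L_0}{\eta}\Big\rceil,\qquad R=L_0+2n\eta,\qquad T=1+\frac1K\log\frac{2R}{L_0},\qquad\delta=2^{-dn}e^{-m}\frac{m^n}{n!}.$$
For $g\in C_b(\mathbb R^d)$ define $Og\in C_b(\mathbb R^d)$ by
$$Og(x)=\max_{|y-x|\le R}g(y)-\min_{|y-x|\le R}g(y).$$

**Proposition 2.1.** *Under (S₀), every $g\in C_b(\mathbb R^d)$ satisfies*
$$O(P_Tg)\le(1-\delta)\,P_T(Og).$$

*Proof.* Write $Z=Z'+N$, where $N$ jumps only during $(T-1,T]$, at rate $m$, with sizes uniform on $B_\eta$. Let $N^\flat$ consist of the first $n$ jumps of $N$, or of all of them if there are fewer. Condition on $\mathcal G=\sigma(Z',N-N^\flat)$. This fixes the path $w=Z-N^\flat$.

The conditional probability that $N^\flat$ has exactly $n$ jumps equals $1$ on $\{N\ne N^\flat\}$. On the complement it is at least $e^{-m}m^n/n!$. Given also the jump times of $N^\flat$, its jump sizes are independent and uniform on $B_\eta$.

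(1) Fix $x$. Let $S$ be the set of all points $\xi_T(y,w+v)$, where $|y-x|\le R$ and $v$ is a step function starting from $0$ with at most $n$ jumps, all in $(T-1,T]$ and all of norm at most $\eta$.

By (2.1) and the choice of $T$, two such solutions are within $L_0$ of each other at time $T-1$. Afterwards $r_t\vee L_0$ does not increase between the jumps of the two step functions, and these jumps add at most $2n\eta$. Thus $\operatorname{diam}S\le R$. Since $X_T^x\in S$,
$$\sup_Sg-\inf_Sg\le Og(X_T^x). \tag{2.4}$$

(2) Let $y,y'$ be within $R$ of $x$. We couple the conditional laws of $X^y$ and $X^{y'}$, using the same jump times for the two copies of $N^\flat$.

Let $D$ be the first solution minus the second just before one of these times. Put $h=\min\{1,\eta/|D|\}D$, with $h=0$ if $D=0$. The set $B_\eta\cap(B_\eta+h)$ contains a ball of radius $\eta/2$. So we can choose the two jumps $\zeta,\zeta'$, each uniform on $B_\eta$ given the past, such that $\zeta'=\zeta+h$ with conditional probability at least $2^{-d}$. When this happens, the distance becomes $(|D|-\eta)^+$.

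With conditional probability at least $\delta$ there are $n$ jumps and all $n$ attempts succeed. On this event, consider $e^{-K_1(t-T+1)}r_t$ for $t\in[T-1,T]$. It starts at a value at most $L_0$ and does not increase between jumps. At each jump it either becomes zero or drops by at least $e^{-K_1}\eta$. By the choice of $n$, the two solutions coincide at time $T$.

Both endpoints always lie in $S$. Together with (2.4), this gives
$$\mathbb E\big[g(X_T^y)-g(X_T^{y'})\mid\mathcal G\big]\le(1-\delta)\big(\sup_Sg-\inf_Sg\big)\le(1-\delta)\,\mathbb E\big[Og(X_T^x)\mid\mathcal G\big].$$
Take expectations, and then the supremum over $y,y'$. ∎

**Remark 2.2.** Shifting a jump by a truncation of the current difference is also the first ingredient of the refined basic coupling in [7]. The additional point here is (2.4). It makes the estimate pointwise, with $Og$ averaged along the single solution $X^x$. This is why the rate in Theorem 1.2 does not depend on $p$.

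### 2.2. Coupling by reflection as a comparison principle

Let $\Phi$ be the standard normal distribution function. If $u$ takes values in $(0,1)$ and solves $\partial_tu=\kappa\Delta u+\langle b_t,\nabla u\rangle$, then $U=\Phi^{-1}(u)$ solves
$$\partial_tU=\kappa\Delta U-\kappa U|\nabla U|^2+\langle b_t,\nabla U\rangle. \tag{2.5}$$
This transform comes from Bakry and Ledoux [2]. Under a curvature bound, Bakry, Gentil and Ledoux [1] used it to compare $P_t(x,\cdot)$ on a set with $P_t(y,\cdot)$ on a neighbourhood of that set. We combine it with the doubling of variables of Ishii and Lions [4], which is the analytic form of reflection coupling (see [12]). We compare two different solutions, and the negative term $-\beta$ below is essential.

**Proposition 2.3.** *Let $b_t(x)$ be continuous on $[t_0,t_1]\times\mathbb R^d$, with each $b_t$ satisfying (1.2). Let $U,V$ be bounded and continuous on this set, and classical solutions of (2.5) for $t>t_0$. Let $\psi\in C^2([0,\infty))$, $c>0$ and $\lambda\in\mathbb R$ satisfy*
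$$\psi(0)=0,\qquad c\le\psi'\le1,\qquad4\kappa\psi''+\Theta\psi'\le-\lambda\psi. \tag{2.6}$$
*Let $a,\beta$ be positive solutions of*
$$a'=-\lambda a-\kappa c^2a^3,\qquad\beta'=-\kappa a^2\beta. \tag{2.7}$$
*If the inequality*
$$U(t,x)-V(t,y)\le a(t)\psi(|x-y|)-\beta(t),\qquad x,y\in\mathbb R^d, \tag{2.8}$$
*holds at $t=t_0$, then it holds for all $t\in[t_0,t_1]$.*

*Proof.* Let $G$ be the left-hand side of (2.8) minus the right-hand side. If the claim fails, then $G-\varepsilon(t-t_0)$ is positive somewhere, for some $\varepsilon>0$.

Let $\chi(x)=(1+|x|^2)^{1/2}$. Its first and second derivatives are bounded, and $\langle b_t,\nabla\chi\rangle\le A\chi$ with $A=K_1+\sup_t|b_t(0)|$. For all small $\sigma>0$, the function
$$G-\varepsilon(t-t_0)-\sigma e^{At}(\chi(x)+\chi(y))$$
attains a positive maximum at some $(t,x,y)$ with $t>t_0$. Put $r=|x-y|$, $\bar U=U-\sigma e^{At}\chi$ and $\bar V=V+\sigma e^{At}\chi$.

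Translating $x$ and $y$ together shows that $\nabla\bar U(t,x)=\nabla\bar V(t,y)=:v$. Moving $x$ alone shows that $|v|\le a$. Therefore $|\nabla U(t,x)|^2$ and $|\nabla V(t,y)|^2$ both equal $|v|^2+O(\sigma)$. Here and below, $O(\sigma)$ is uniform in the location of the maximum.

The time derivative at the maximum is nonnegative. Using (2.5), the boundedness of $U,V$ and the choice of $A$, we get
$$\varepsilon\le\mathcal D-\kappa|v|^2\big(U(t,x)-V(t,y)\big)-a'\psi(r)+\beta'+O(\sigma), \tag{2.9}$$
where
$$\mathcal D=\kappa\big(\Delta\bar U(t,x)-\Delta\bar V(t,y)\big)+\langle b_t(x)-b_t(y),v\rangle.$$

Suppose that $r>0$, and let $e=(x-y)/r$. Then $v=a\psi'(r)e$. The second-order conditions in the direction $(e,-e)$, and in the directions $(e',e')$ with $e'\perp e$, give $\Delta\bar U-\Delta\bar V\le4a\psi''(r)$. By (2.6), $\mathcal D\le-\lambda a\psi(r)$. If $r=0$, the directions $(e',e')$ with $e'\in\mathbb R^d$ give $\mathcal D\le0$, which is the same bound.

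Since the maximum is positive, $U(t,x)-V(t,y)>a\psi(r)-\beta$. Also $|v|\le a$, and $|v|\ge ca$ unless $\psi(r)=0$. Hence
$$-\kappa|v|^2\big(U(t,x)-V(t,y)\big)\le-\kappa c^2a^3\psi(r)+\kappa a^2\beta.$$
By (2.7), inequality (2.9) reduces to $\varepsilon\le O(\sigma)$. This is false for small $\sigma$. ∎

## 3. Proofs

### 3.1. Key estimates

We begin with jump noise. Condition (S) implies (S₀) with $\eta=1$ after decreasing $c_0$, so Section 2.1 applies in both cases. Call an exponent $q$ *admissible* if (S₀) holds and $1<q<\infty$, or if (S) holds and $q=1$. Put $r_0=e^{-K_1}\eta/2$.

**Proposition 3.1.** *For every admissible $q$ there is $M_q$ such that, for bounded measurable $f$ and $|x-y|\le r_0$,*
$$|P_1f(y)-P_1f(x)|\le M_q|x-y|\,\big(P_1|f|^q(x)\big)^{1/q}. \tag{3.1}$$

*Proof.* (1) *Splitting the noise.* Let $\varphi$ be a Lipschitz probability density supported in $B_\eta$. For $k\ge1$ and $s\in I_k:=(1-\frac1k,1-\frac1{k+1}]$, set
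$$j_s(z)=\varepsilon k^2(k+1)2^{kd}\varphi(2^kz),\qquad\omega(s)=k^2(k+1)2^{k(d+1)}.$$
On the support of $j_s$ we have $|z|^{-d-\alpha}\ge(2^k/\eta)^{d+\alpha}$. Since $\alpha>0$, we can fix $\varepsilon>0$ so that $j_s(z)\,dz\le\frac12\nu(dz)$ for all $s\in(0,1)$.

If $q>1$, let $\varphi_0$ be the uniform density on $B_\eta$. If $q=1$, let $\varphi_0$ be the probability density proportional to $e^{-(\gamma+1)|z|}$. Choose $m_0>0$ with $m_0\varphi_0(z)\,dz\le\frac12\nu(dz)$. On $[0,1]$ write
$$Z=Z'+N^0+N^1$$
with independent summands, where $N^0$ and $N^1$ have jump intensities $m_0\varphi_0(z)\,dz\,ds$ and $j_s(z)\,dz\,ds$.

The total variation $\|N^1\|$ on $[0,1]$ has mean at most $\varepsilon\eta\sum_kk2^{-k}<\infty$. Moreover,
$$\Lambda(s):=\int_0^s\!\!\int j_u(z)\,dz\,du\ge\frac{\varepsilon k(k-1)}2,\qquad s\in I_k.$$
So the first jump time $\tau$ of $N^1$ is almost surely less than $1$, and
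$$\sup_{s<1}\omega(s)e^{-\Lambda(s)}<\infty,\qquad\mathbb E\,\omega(\tau)^p<\infty\quad\text{for all }p<\infty. \tag{3.2}$$
Finally, $j_s$ is supported in $B_{\eta/2}$ and has Lipschitz constant at most $C\omega(s)$, while $\varphi_0$ is bounded below on $B_\eta$. Therefore
$$|j_s(z+h)-j_s(z)|\le C\omega(s)|h|\varphi_0(z),\qquad|h|\le\eta/2. \tag{3.3}$$

(2) *The case $q>1$.* Let $Y_s^x=\xi_s(x,Z'+N^0)$. This process is independent of $N^1$ and agrees with $X^x$ before $\tau$. The strong Markov property at $\tau$ gives
$$P_1f(x)=\int_0^1e^{-\Lambda(s)}\,\mathbb E\int P_{1-s}f(z)\,j_s(z-Y_s^x)\,dz\,ds.$$
By (2.1), $|Y_s^x-Y_s^y|\le e^{K_1}|x-y|\le\eta/2$. Using (3.3) and $e^{-\Lambda(s)}=\mathbb P(\tau\ge s)$, we obtain
$$|P_1f(y)-P_1f(x)|\le C|x-y|\,\mathbb E\int_0^\tau\omega(s)\int P_{1-s}|f|(X^x_{s-}+z)\,m_0\varphi_0(z)\,dz\,ds.$$

Let $\sigma_1<\dots<\sigma_J$ be the jump times of $N^0$ in $[0,1]$. By the compensation formula, and then the strong Markov property at each $\sigma_i$, the last expectation equals
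$$\mathbb E\sum_{\sigma_i\le\tau}\omega(\sigma_i)\,P_{1-\sigma_i}|f|(X^x_{\sigma_i})=\mathbb E\Big[|f|(X_1^x)\sum_{\sigma_i\le\tau}\omega(\sigma_i)\Big].$$
As $\omega$ is nondecreasing, this is at most $\mathbb E[J\omega(\tau)|f|(X_1^x)]$. The variable $J$ is Poisson, so $J\omega(\tau)$ has all moments by (3.2). Hölder's inequality gives (3.1).

(3) *The case $q=1$.* Now let $Y_s^x=\xi_s(x,Z')$, and define
$$\mathcal I=\int_0^1\mathbb E\int P_{1-s}|f|(z)\,\varphi_0(z-Y_s^x)\,dz\,ds.$$
Stopping at the first jump of $N^0+N^1$ gives
$$P_1f(x)=\int_0^1e^{-m_0s-\Lambda(s)}\,\mathbb E\int P_{1-s}f(z)\,(j_s+m_0\varphi_0)(z-Y_s^x)\,dz\,ds.$$
We have $|\varphi_0(z+h)-\varphi_0(z)|\le C|h|\varphi_0(z)$ for $|h|\le\eta/2$. Together with (2.1), (3.2) and (3.3), this yields
$$|P_1f(y)-P_1f(x)|\le C|x-y|\,\mathcal I. \tag{3.4}$$

To bound $\mathcal I$, let $\widetilde Y_s=\xi_s(x,Z'+N^1)$. For $s<1$ the process $N^1$ has finitely many jumps in $[0,s]$. Applying (2.1) between them gives $|\widetilde Y_s-Y_s^x|\le e^{K_1}\|N^1\|$. Stopping at the first jump of $N^0$ alone, we find
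$$\begin{aligned}P_1|f|(x)&\ge m_0e^{-m_0}\int_0^1\mathbb E\int P_{1-s}|f|(z)\,\varphi_0(z-\widetilde Y_s)\,dz\,ds\\&\ge m_0e^{-m_0}\,\mathbb E\Big[\exp\big(-(\gamma+1)e^{K_1}\|N^1\|\big)\Big]\,\mathcal I.\end{aligned}$$
The second line uses $\varphi_0(z+h)\ge e^{-(\gamma+1)|h|}\varphi_0(z)$ and the independence of $N^1$ and $Y^x$. The factor in front of $\mathcal I$ is a positive constant, so (3.4) gives (3.1). ∎

**Remark 3.2.** Related estimates were obtained in [14] for linear equations, by perturbing jumps, and in [16] for noise containing a subordinate Brownian motion. For stable noise and Hölder drift, the logarithmic derivative of the heat kernel is bounded in [9]. Here we need $q=1$ for a drift that is only continuous and one-sided Lipschitz, and we also need truncated noise.

The next estimate links gradients with the oscillation of Section 2.1.

**Proposition 3.3.** *For every admissible $q$ there is $C_q$ such that, for $g\in C_b(\mathbb R^d)$ and $f\in\mathrm{Lip}_b$,*
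$$|\nabla P_1g|\le C_q\big(P_1(Og)^q\big)^{1/q},\qquad O(P_1f)\le C_q\big(P_1|\nabla f|^q\big)^{1/q}.$$

*Proof.* (1) Let $0<r=|x-y|\le r_0$, and put $\ell=e^{K_1}r$ and $l=\lfloor R/\ell\rfloor$. Then $l\ge R/(2\ell)$. Define
$$g_k(z)=\max_{|z'-z|\le k\ell}g(z'),\qquad0\le k\le l.$$
We have $0\le g_k-g\le Og$. Since $|X_1^x-X_1^y|\le\ell$, we also have $P_1g_k(y)\le P_1g_{k+1}(x)$ for $k<l$. Write $g=g_k-(g_k-g)$ and apply (3.1) to $g_k-g$. This gives
$$P_1g(y)-P_1g(x)\le P_1(g_{k+1}-g_k)(x)+M_qr\big(P_1(Og)^q(x)\big)^{1/q}.$$
Average over $k=0,\dots,l-1$. The first term telescopes, and its average is at most $l^{-1}P_1(Og)(x)$. Therefore
$$P_1g(y)-P_1g(x)\le\big(2e^{K_1}/R+M_q\big)\,r\,\big(P_1(Og)^q(x)\big)^{1/q}.$$
The same holds for $-g$, which proves the first inequality.

(2) Let $i=\lceil R/r_0\rceil$ and $s=q^{1/i}$. The exponent $s$ is admissible. For bounded measurable $h\ge0$ and $|x-y|\le r_0$, (3.1) gives
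$$P_1h(y)\le(1+M_sr_0)\big(P_1h^s(x)\big)^{1/s}.$$
Apply this $i$ times along a segment, to $h,h^s,h^{s^2},\dots$ in turn. We obtain
$$P_1h(y)\le(1+M_sr_0)^i\big(P_1h^q(x)\big)^{1/q},\qquad|x-y|\le R.$$
By (2.3), $O(P_1f)(x)\le2Re^{K_1}\sup_{|y-x|\le R}P_1|\nabla f|(y)$. Taking $h=|\nabla f|$ proves the second inequality. ∎

We now turn to Gaussian noise. Define $\psi$ by $\psi(0)=0$ and
$$\psi'(r)=\tfrac12e^{-K_1r^2/(2\kappa)}+c,\qquad\text{where }c=\tfrac12e^{-K_1L_0^2/(2\kappa)},\quad\lambda=c\min\{2K_1,K\}. \tag{3.5}$$
Then $c\le\psi'\le1$, $\psi''\le0$ and $cr\le\psi(r)\le r$. For $r\le L_0$ we have $\psi'(r)\le e^{-K_1r^2/(2\kappa)}$, and so
$$4\kappa\psi''(r)+K_1r\psi'(r)\le-K_1re^{-K_1r^2/(2\kappa)}\le-2cK_1r.$$
For $r>L_0$ we have $4\kappa\psi''(r)+\Theta(r)\psi'(r)\le-cKr$. Thus (2.6) holds. Put
$$C_0=c^{-1}\exp\Big(\lambda+K_1+\frac{e^{2K_1}}{4\lambda c^2}\Big).$$

**Proposition 3.4.** *Assume (G). Let $F$ be bounded and $L$-Lipschitz with $L>0$, and let $\varepsilon>0$ and $t_*\ge1$. If $|x-y|\le\varepsilon e^{\lambda t_*}/C_0$, then*
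$$\mathbb E\,\Phi\big(F(X^x_{t_*})\big)\le\mathbb E\,\Phi\big(F(X^y_{t_*})+L\varepsilon\big). \tag{3.6}$$

*Proof.* (1) We first prove (3.6) with $X$ replaced by the solution of
$$dY_s=\hat b_s(Y_s)\,ds+\sqrt{2\kappa}\,dB_s.$$
Here $B$ is a standard Brownian motion, $\hat b$ is smooth on $\mathbb R\times\mathbb R^d$, and each $\hat b_s$ satisfies (1.2). For $0\le t\le t_*$ set
$$\begin{aligned}U(t,z)&=\Phi^{-1}\Big(\mathbb E\big[\Phi(F(Y_{t_*}))\mid Y_{t_*-t}=z\big]\Big),\\V(t,z)&=\Phi^{-1}\Big(\mathbb E\big[\Phi(F(Y_{t_*})+L\varepsilon)\mid Y_{t_*-t}=z\big]\Big).\end{aligned}$$
These functions are bounded and continuous. By Kolmogorov's equation and interior parabolic regularity, they are classical solutions of (2.5) for $t>0$, with $b_t=\hat b_{t_*-t}$. Initially,
$$U(0,z)-V(0,z')\le L|z-z'|-L\varepsilon.$$

On $[0,1]$, apply Proposition 2.3 with $(\psi(r),c,\lambda)$ replaced by $(r,1,-K_1)$, and with $a(0)=L$ and $\beta(0)=L\varepsilon$. In this case (2.7) gives
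$$(\beta/a)'=-K_1\beta/a,\qquad(a^{-2})'=-2K_1a^{-2}+2\kappa.$$
Hence $U(1,z)-V(1,z')\le a_1|z-z'|-\beta_1$, where
$$\beta_1/a_1=e^{-K_1}\varepsilon,\qquad\kappa a_1^2\le\tfrac12e^{2K_1}.$$
Neither right-hand side depends on $L$.

On $[1,t_*]$, apply Proposition 2.3 with the data (3.5), starting from $a(1)=a_1/c$ and $\beta(1)=\beta_1$. This is allowed because $r\le\psi(r)/c$. Now $a(t)\le c^{-1}a_1e^{-\lambda(t-1)}$, and therefore
$$\beta(t)=\beta_1\exp\Big(-\kappa\int_1^ta(s)^2\,ds\Big)\ge\beta_1\exp\Big(-\frac{e^{2K_1}}{4\lambda c^2}\Big).$$
It follows that $\beta(t_*)/a(t_*)\ge\varepsilon e^{\lambda t_*}/C_0\ge|x-y|$. Since $\psi(r)\le r$, (2.8) gives $U(t_*,x)\le V(t_*,y)$. This is (3.6) for $Y$.

(2) In general, write $Z=\sqrt{2\kappa}B+Z'$ with $Z'$ a Lévy process independent of $B$, and condition on $Z'=w$. Then $Y=X-w$ solves the equation of step (1) with the drift $b(\cdot+w_s)$, which need not be smooth.

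Let $b^k$ be mollifications of $b$. They satisfy (1.2), because its right-hand side depends only on $x-y$. Let $w^k$ be smooth, uniformly bounded paths converging to $w$ almost everywhere on $[0,t_*]$. Let $Y^k$ be the solution with drift $b^k(\cdot+w_s^k)$ and with the same starting point and Brownian motion as $Y$. By (1.2), Gronwall's lemma and dominated convergence,
$$|Y^k_{t_*}-Y_{t_*}|\le e^{K_1t_*}\int_0^{t_*}\big|b^k(Y_s+w_s^k)-b(Y_s+w_s)\big|\,ds\longrightarrow0\quad\text{a.s.}$$
Apply step (1) to $Y^k$ and the function $F(\cdot+w_{t_*})$, let $k\to\infty$, and integrate over $w$. ∎

### 3.2. Proofs of Theorem 1.2 and Examples 1.3 and 1.4

We use two known results.

**Kuwada's duality** ([5, Theorem 2.2 and Remarks 2, 3], in the form of [15, Proposition 3.1]). Let $P$ be a Markov kernel on $\mathbb R^d$, let $A>0$ and let $p\in[1,\infty]$. Then $W_p(\delta_xP,\delta_yP)\le A|x-y|$ for all $x,y$ if and only if $W_p(\mu_1P,\mu_2P)\le AW_p(\mu_1,\mu_2)$ for all $\mu_1,\mu_2$. If $p>1$ and $q$ is its conjugate exponent, both are equivalent to
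$$|\nabla Pf|\le A\big(P|\nabla f|^q\big)^{1/q}\quad\text{for all }f\in\mathrm{Lip}_b.$$

**Strassen's theorem** ([13]). If $\mu_1(E)\le\mu_2(\{\operatorname{dist}(\cdot,E)\le r\})$ for every nonempty closed set $E$, then $W_\infty(\mu_1,\mu_2)\le r$.

The distance $W_p$ is nondecreasing in $p$. By the first equivalence above, assertion (i) for one exponent therefore implies (i), with the same constants, for all smaller exponents.

*Proof of Theorem 1.2(i) under (S) or (S₀).* Let $q$ be admissible, let $f\in\mathrm{Lip}_b$, and let $k\ge0$ be an integer. We use the first inequality of Proposition 3.3, then Proposition 2.1 $k$ times together with Jensen's inequality, and finally the second inequality of Proposition 3.3:
$$\begin{aligned}|\nabla P_{kT+2}f|&\le C_q\big(P_1[O(P_{kT}P_1f)]^q\big)^{1/q}\\&\le C_q(1-\delta)^k\big(P_{kT+1}[O(P_1f)]^q\big)^{1/q}\\&\le C_q^2(1-\delta)^k\big(P_{kT+2}|\nabla f|^q\big)^{1/q}.\end{aligned}$$
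For $t=kT+2+u$ with $0\le u<T$, apply this to $P_uf$ and use (2.3). For $t<2$, use (2.3) directly. With $\lambda=-T^{-1}\log(1-\delta)$, which does not depend on $q$, we get
$$|\nabla P_tf|\le C_q'e^{-\lambda t}\big(P_t|\nabla f|^q\big)^{1/q},\qquad t\ge0.$$

Under (S), take $q=1$. Duality gives (i) for $p=\infty$, and hence for all $p$ with the same constants. Under (S₀), duality gives (i) for every $p\in(1,\infty)$, and hence also for $p=1$. ∎

*Proof of Theorem 1.2(i) under (G).* Let $\lambda$ be as in (3.5). Fix $t\ge1$ and $x\ne y$, and put $\varepsilon=C_0e^{-\lambda t}|x-y|$. For a nonempty closed set $E$, let $\rho=\operatorname{dist}(\cdot,E)\wedge3\varepsilon$. Proposition 3.4 with $F=L(\varepsilon-\rho)$ gives
$$\mathbb E\,\Phi\big(L(\varepsilon-\rho(X_t^x))\big)\le\mathbb E\,\Phi\big(L(2\varepsilon-\rho(X_t^y))\big).$$
Letting $L\to\infty$, we obtain
$$\mathbb P(X_t^x\in E)\le\mathbb P\big(\operatorname{dist}(X_t^y,E)\le2\varepsilon\big).$$
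By Strassen's theorem,
$$W_\infty(\delta_xP_t,\delta_yP_t)\le2C_0e^{-\lambda t}|x-y|.$$
For $t<1$ the same bound follows from (2.1), since $C_0\ge e^{\lambda+K_1}$. This proves (i) for $p=\infty$, and hence for all $p$. ∎

*Proof of Theorem 1.2(ii).* By (2.1) and (2.2), the synchronous coupling gives
$$W_p(\mu_1P_1,\mu_2P_1)\le\big(e^{K_1}W_p(\mu_1,\mu_2)\big)\wedge L_1.$$
Now apply (i) to $\mu_1P_1$ and $\mu_2P_1$ at time $t-1$. ∎

*Proof of Example 1.3.* We have
$$\begin{aligned}\big\langle|x|^{\theta-2}x-|y|^{\theta-2}y,\,x-y\big\rangle={}&\tfrac12\big(|x|^{\theta-2}+|y|^{\theta-2}\big)|x-y|^2\\&+\tfrac12\big(|x|^{\theta-2}-|y|^{\theta-2}\big)\big(|x|^2-|y|^2\big).\end{aligned}$$
The second term is nonnegative, and the first is at least $2^{1-\theta}|x-y|^\theta$. So (1.2) holds with $K_1=\vartheta+1$, $K_2=2^{-\theta}$ and $L_0$ large. The noise satisfies (S) if $\alpha<2$ and (G) if $\alpha=2$, so Theorem 1.2(ii) applies and gives the first bound.

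It also gives $W_\infty(\delta_0P_t,\delta_0P_{t+s})\le Ce^{-\lambda t}$ for $t\ge1$ and $s\ge0$. Thus $(\delta_0P_t)$ is Cauchy in the Prokhorov metric. Its limit $\pi$ is invariant because $P_t$ preserves $C_b(\mathbb R^d)$. Uniqueness and the second bound follow from (ii) with $\mu_2=\pi$. ∎

*Proof of Example 1.4.* The drift satisfies (1.2) with $K_1=1$.

(a) The case $p=1$ follows from [7, Theorem 1.1(a) and Example 1.2]. Since $Z$ is nondecreasing and $b>0$ on $(0,1)$, we have $X_t^1\ge1$. Since $b(-1)=0$, Gronwall's lemma gives $|X_t^{-1}+1|\le e^tZ_t$. The variable $Z_t$ is arbitrarily small with positive probability, so $-1$ lies in the support of $\delta_{-1}P_t$. Hence $W_\infty(\delta_1P_t,\delta_{-1}P_t)\ge2$.

(b) Fix $t>0$. For $y>0$ let $\ell=\xi_t(y,0)$, so that $\ell/y\to e^t$ as $y\downarrow0$. Let $H$ be the event that $Z$ jumps in $[0,t]$. Off $H$ we have $X_t^0=0$ and $X_t^y=\ell$. On $H$ we have $X_t^0\ne0$ almost surely, because the last jump has a density and the flow of $b$ does not reach $0$ from elsewhere. Consequently
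$$\mathbb P(|X_t^y|<\ell)\le\mathbb P\big(H,\ |X_t^0|<\ell+e^ty\big)\longrightarrow0\qquad(y\downarrow0).$$
Every coupling of $\delta_0P_t$ and $\delta_yP_t$ therefore moves a mass of at least $e^{-mt}-o(1)$ over a distance of at least $\ell$. It follows that
$$\liminf_{y\downarrow0}\frac{W_p(\delta_0P_t,\delta_yP_t)}{y}\ge e^{(1-m/p)t}.$$
For $p\ge m$ the right-hand side is at least $1$ for all $t$, which rules out (1.3). ∎
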